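\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Nonperturbative gauge fixing in a 2+1+1 decomposed spacetime:\\
Rotating black holes and horizon crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2+1+1 decomposition along nonorthogonal double foliations supplies an unambiguous radial unitary gauge for linear perturbations of static, spherically symmetric black holes, outside the horizon. We extend this result to perturbations of finite amplitude, to arbitrarily fast rotation and across the horizon. The condition on the shift is replaced by the constancy, on each sphere, of the expansion along a normal built from the scalar field. The background needs a single Killing vector, causally connected exterior level sets of the scalar, and a nondegenerate horizon which is also a level set. We prove that every configuration in a neighborhood of such a background has exactly one foliation by spheres of this type, for all times, on a compact radial range which enters the black hole. The resulting coordinates are unique up to a constant time shift and a constant rotation, hence there are no Gribov copies. Apart from four functions of time and radius, fixed by ordinary differential equations, the gauge follows from elliptic equations on individual spheres and can be imposed in any covariant action without losing field equations. With a curvature invariant in the role of the scalar, the result applies to all metrics near any subextremal Kerr black hole.
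\end{abstract}

\maketitle

\section{Introduction}

Black hole perturbation theory connects gravitational theories with the observed ringdown of merger remnants. These remnants rotate rapidly, and their perturbations interact nonlinearly and cross the horizon. The most convenient ways of removing the diffeomorphism freedom, however, were designed for linear perturbations of spherical backgrounds. The Regge-Wheeler gauge \cite{RW,GS} and its counterpart in Horndeski theories \cite{KMS} are reached without integrating in time or radius. No integration functions arise, and the gauge may be inserted into the action before variation \cite{MST}.

For scalar-tensor theories Gergely, Keresztes and Gergely \cite{GKG} obtained such a gauge from a 2+1+1 decomposition along a temporal foliation $\mathcal{S}_t$ and a radial foliation $\mathfrak{M}_\chi$, which are not required to be orthogonal. They absorb the scalar perturbation into $\chi$, make the perturbation of the spheres $\Sigma_{t\chi}=\mathcal{S}_t\cap\mathfrak{M}_\chi$ conformal, and cancel the gradient part $\bar{D}_aP$ of the angular shift (see also Ref.~\cite{FHPST}). The last step requires the time displacement
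\begin{equation}
\xi^t=(P+\dot{\xi})/\bar{N}^2~, \label{old}
\end{equation}
where $\xi$ is the potential of the angular displacement and $\bar{N}$ the static lapse. This gauge is linear, relies on a static and spherical background, and is singular where $\bar{N}=0$. It also leaves seven functions of $(t,\chi)$ free in the multipoles $l=0,1$.

These restrictions have been addressed separately. (I) The same gauge was extended to linear perturbations at first order in the spin \cite{HPST}. (II) On spherical backgrounds the Regge-Wheeler gauge can be imposed at each finite order, but mode coupling spreads the $l=0,1$ ambiguity to higher multipoles \cite{BMM}. Stationary, axisymmetric perturbations of such backgrounds were treated rigorously at second order \cite{MRV}. (III) Regge-Wheeler type conditions have been proposed for linear perturbations of Kerr \cite{Lousto} and are used numerically \cite{CWY}. (IV) Exact gauges include the Gullstrand-Painlev\'{e} reduction \cite{Thiemann}, invariant coordinates near nonexpanding horizons \cite{LP}, and the normalized foliations of the nonlinear stability proofs \cite{KS,DHRT}. They are propagated in radius or along null directions, typically from distinguished spheres or hypersurfaces. We know of no earlier gauge that is determined sphere by sphere and is proved to exist uniquely, at finite amplitude, around a rapidly rotating black hole and through its horizon.

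Here we construct such a gauge. Several of its ingredients have precedents. Foliations by surfaces of constant mean curvature or expansion are known within spatial slices \cite{HY,Schnetter}, as are preferred cuts of isolated horizons \cite{ABL}. Maximal slices in the presence of ergoregions were found in the asymptotically flat setting in Ref.~\cite{CW}. We use the gradient estimate of Refs.~\cite{Gerhardt,Bartnik}, and balanced conformal coordinates as in Ref.~\cite{KS}. The new element is a gauge condition that stays elliptic when the level sets of the scalar change causal character, and whose solvability follows from the maximum principle, with no need for a harmonic decomposition.

In Sec.~\ref{basis} we continue the 2+1+1 decomposition through the horizon. Section \ref{statement} contains the gauge conditions and the main theorem. We solve the conditions on the background in Sec.~\ref{background} and for nonstationary fields in Sec.~\ref{exact}. The action and the Hamiltonian evolution are discussed in Sec.~\ref{action}, and two applications in Sec.~\ref{applications}. Section \ref{concl} concludes. Two Appendices supply the causal and analytic estimates.

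We follow the notation of Ref.~\cite{GKG}, except that the scalar is $\Phi$. A tilde marks 4-dimensional and an overbar background quantities. The metric and connection of a sphere are $g_{ab}$ and $D_a$. The unit sphere has metric $\Omega_{ab}$, coordinates $y$ and Cartesian position $Y^i$. All fields are smooth, $0<\alpha<1$ is a fixed H\"{o}lder exponent, and standard elliptic theory is taken from Ref.~\cite{GT}.

\section{The 2+1+1 decomposition across a horizon\label{basis}}

\subsection{A basis adapted to the scalar field}

Let $d\Phi\neq0$ and $X=\tilde{\nabla}_a\Phi\tilde{\nabla}^a\Phi$. Consider a spacelike surface inside a level set $\mathfrak{M}_\chi=\{\Phi=\chi\}$, with a future directed null normal $\ell^a$ obeying
\begin{equation}
\ell^a\tilde{\nabla}_a\Phi=-1~. \label{ell}
\end{equation}
Where $X>0$ there is exactly one such normal. We complete it to a basis of the normal plane by
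\begin{equation}
v^a=\tilde{\nabla}^a\Phi+X\ell^a~,
\end{equation}
so that
\begin{equation}
v^a\tilde{\nabla}_a\Phi=0~,\quad v^av_a=-X~,\quad v^a\ell_a=-1~.
\end{equation}
Thus $v^a$ is tangent and $\ell^a$ is transverse to $\mathfrak{M}_\chi$ for either sign of $X$. The latter is a null rigging in the sense of Ref.~\cite{MS}. By a \emph{sphere foliation} we mean a smooth fibration by spacelike spheres, each lying in a level set, together with a continuous choice of $\ell^a$.

\subsection{Evolution vectors and expansions}

Label the leaves by $\chi=\Phi$ and $t$, and put $U=v^a\tilde{\nabla}_at>0$, $V=\ell^a\tilde{\nabla}_at$. Then
\begin{equation}
(\partial_t)^a=\frac{v^a}{U}+N^a~,\quad
(\partial_\chi)^a=\frac{V}{U}v^a-\ell^a+M^a~, \label{evol}
\end{equation}
with $N^a$, $M^a$ tangent to the leaves. With $\varpi=(dt+Vd\chi)/U$ and $F^a=dy^a+N^adt+M^ad\chi$ the line element is
\begin{equation}
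ds^2=-X\varpi^2+2\varpi\,d\chi+g_{ab}F^aF^b~.
\end{equation}
The expansion $\theta_z=g^{ab}\tilde{\nabla}_az_b$ is pointwise linear in the normal $z^a$. Equation (\ref{evol}) therefore gives
\begin{equation}
\theta_v=U\vartheta_t~,\qquad \theta_\ell=V\vartheta_t-\vartheta_\chi~, \label{exp}
\end{equation}
where
\begin{equation*}
\vartheta_t=\partial_t\ln\sqrt{g}-D_aN^a~,\quad
\vartheta_\chi=\partial_\chi\ln\sqrt{g}-D_aM^a~.
\end{equation*}

Nothing has been assumed about the causal character of $\mathcal{S}_t$. Where it is spacelike, the orthonormal pair $n^a,m^a$ of Ref.~\cite{GKG} exists, and the normal parts of $\partial_t$ and $\partial_\chi$ are $Nn^a+\mathcal{N}m^a$ and $Mm^a$. With $\beta=\mathcal{N}/N$ one finds
\begin{gather}
v^a=\frac{n^a+\beta m^a}{M}~,\qquad \ell^a=\frac{M(n^a-m^a)}{1+\beta}~, \label{dict}\\
U=\frac{1}{NM}~,\quad V=\frac{M}{N+\mathcal{N}}~,\quad X=\frac{1-\beta^2}{M^2}~.
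\end{gather}
At $\beta=1$ the Lorentz rotation angle $\tanh^{-1}\beta$ of Ref.~\cite{GKG} diverges, while $v^a$ and $\ell^a$ stay regular.

\subsection{Expansions of a graph}

Consider the graph $t=u(y)$ in $\mathfrak{M}_\chi$. For $\zeta=t-u(y)$ define
\begin{equation*}
\mathsf{a}=\tilde{\nabla}_a\zeta\tilde{\nabla}^a\zeta~,\quad
\mathsf{b}=\tilde{\nabla}_a\zeta\tilde{\nabla}^a\chi~,\quad
W=\sqrt{\mathsf{b}^2-\mathsf{a}X}~.
\end{equation*}
The graph is spacelike precisely when $\mathsf{b}^2>\mathsf{a}X$. Its normals are
\begin{align}
v_a&=W^{-1}(\mathsf{b}\tilde{\nabla}_a\chi-X\tilde{\nabla}_a\zeta)~, \notag\\
\ell_a&=\frac{v_a-\tilde{\nabla}_a\chi}{X}
=\frac{1}{W}\left(\frac{\mathsf{a}\tilde{\nabla}_a\chi}{\mathsf{b}+W}-\tilde{\nabla}_a\zeta\right). \label{graphn}
\end{align}
We call a spacelike graph \emph{admissible} if $\mathsf{b}>0$ wherever $X\leq0$. This is an open condition, under which the normals (\ref{graphn}) depend smoothly on position and slope.

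With the tangents $e_a=\partial_a+(\partial_au)\partial_t$ we have $\theta_z=-g^{ab}\tilde{g}(z,\tilde{\nabla}_{e_a}e_b)$. Since $\tilde{g}(v,\partial_t)=-X/W$ and $\tilde{g}(\ell,\partial_t)=-1/W$, for any $\lambda$
\begin{equation}
\theta_v+\lambda\theta_\ell=\frac{X+\lambda}{W}g^{ab}\partial_a\partial_bu+\ldots~, \label{principal}
\end{equation}
where the omitted terms contain no second derivatives of $u$. All coefficients are smooth functions of $Du$ and of $\tilde{g}_{ab}$ and its first derivatives on the graph.

The operator $\theta_v$ degenerates at $X=0$, just as Eq.~(\ref{old}) does. A positive $\lambda$ restores ellipticity there. The vector $v^a+\lambda\ell^a$ is then timelike on the horizon, like the redshift vector of Ref.~\cite{DR}.

\section{The gauge conditions\label{statement}}

For a given function $\lambda(\chi)\geq0$ we impose
\begin{gather}
\Phi=\chi~, \label{G1}\\
\Theta\equiv\theta_v+\lambda\theta_\ell=c(t,\chi)~, \label{G2}\\
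g_{ab}=e^{2\psi}\Omega_{ab}~,\qquad \langle Y^i\rangle=0~. \label{G3}
\end{gather}
Here $\langle\cdot\rangle$ is the area average over a leaf. The function $c$ is not prescribed: Eq.~(\ref{G2}) only says that $\Theta$ is constant on each leaf. The remaining freedom is fixed by
\begin{align}
\langle V\rangle&=V_0~, & M^a_{\mathrm{rot}}&=0 &&\text{everywhere,} \notag\\
\langle U\rangle&=1~, & N^a_{\mathrm{rot}}&=0 &&\text{at }\chi=\chi_+~. \label{G4}
\end{align}
The constant $V_0$ is chosen once, $\chi_+$ is the outer end of the radial range, and ``rot'' denotes the $L^2(\Omega)$ projection onto the three rotation generators.

The background is given on $\mathbb{R}\times I\times S^2$, where $I$ is an open interval containing $[0,\chi_+]$. It has $\bar{\Phi}=\chi$, spacelike coordinate spheres and the Killing vector $\partial_t$. We assume:
\begin{itemize}
\item[(A)] For $0<\chi\leq\chi_+$ we have $\bar{X}>0$, $t$ increases to the future in $\mathfrak{M}_\chi$, and $\mathfrak{M}_\chi$ is \emph{causally connected}. By this we mean that, for some $T_\chi$, any two of its points whose times differ by at least $T_\chi$ are joined by a timelike curve within it.
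\item[(B)] $\mathfrak{M}_0$ is a nondegenerate future Killing horizon. On it $\tilde{\nabla}^a\chi=b(\partial_t)^a$ and $\tilde{\nabla}_{\partial_t}\partial_t=\kappa\partial_t$, with positive functions $b$ and $\kappa$.
\end{itemize}
The vector $\partial_t$ corotates with the horizon and may be spacelike in parts of the exterior. Neither axisymmetry nor field equations are assumed. Appendix \ref{appA} shows that causal connectedness holds if $\partial_t$ is timelike, and also for axisymmetric level sets on which some combination of the two Killing vectors is timelike at each point.

We measure the distance from the background by
\begin{equation}
\varepsilon=\|\tilde{g}_{ab}-\bar{\tilde{g}}_{ab}\|_{C^3}+\|\Phi-\chi\|_{C^4}~, \label{norm}
\end{equation}
with suprema taken over all times. No decay is required.

\medskip\noindent\textbf{Theorem.} \emph{For every background obeying (A) and (B) there is a $\lambda_0>0$ with the following property. Let $\lambda(\chi)$ be smooth, with}
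\begin{equation}
0\leq\lambda\leq\lambda_0~,\quad \lambda(0)>0~,\quad \lambda(\chi_+)=0~. \label{lam}
\end{equation}
\emph{Then there are $\chi_-<0$ and $\varepsilon_0>0$ such that, for all fields with $\varepsilon<\varepsilon_0$, the following hold on $\mathcal{B}=\{\chi_-\leq\Phi\leq\chi_+\}$.}
\begin{itemize}
\item[(i)] \emph{There is exactly one sphere foliation with $\Theta$ constant on each leaf.}
\item[(ii)] \emph{There are global oriented coordinates obeying Eqs.~(\ref{G1})--(\ref{G3}), unique up to $t\to T(t,\chi)$ and rotations $R(t,\chi)$. Equations (\ref{G4}) can be imposed in addition, and leave only a constant time shift and a constant rotation.}
\item[(iii)] \emph{Every linear perturbation of such a configuration can be brought to the linearized gauge (\ref{G1})--(\ref{G3}) by a vector whose value on a leaf depends only on the perturbation and its derivatives on that leaf. Imposing Eqs.~(\ref{G1})--(\ref{G3}) in a local diffeomorphism invariant action loses no field equation.}
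\end{itemize}
\emph{If no horizon is to be crossed, the same conclusions hold with $\lambda=0$ on any compact range of $\chi$ on which (A) holds.}

\medskip
In (i) the competing foliations are not assumed to be close to the background one. Consequently, two of these configurations are related by a diffeomorphism preserving orientation and time orientation if and only if their gauge fixed components agree up to a time shift and a rotation.

\section{The foliation of the stationary background\label{background}}

\subsection{Consequences of the maximum principle}

On the background the expansions of a graph do not depend on $u$ itself. We therefore meet equations
\begin{equation}
F[u]\equiv A^{ab}(y,Du)\partial_a\partial_bu+B(y,Du)=c~, \label{erg}
\end{equation}
with $A^{ab}$ positive definite on admissible slopes and with the constant $c$ unknown. Let $C_0^{2,\alpha}$ denote the functions with $\oint u\,d\Omega=0$.

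\medskip\noindent\textbf{Lemma 1.} \emph{An admissible solution of Eq.~(\ref{erg}) is unique up to adding a constant to $u$. The linearization}
\begin{equation}
\Lambda(h,\gamma)=F'[u]h-\gamma \label{Lam}
\end{equation}
\emph{is an isomorphism from $C_0^{2,\alpha}\times\mathbb{R}$ to $C^\alpha$.}

\smallskip\noindent\emph{Proof.} Let $(u_1,c_1)$ be another solution. At a maximum of $u_1-u$ the slopes agree and the Hessians are ordered, so $c_1\leq c$. A minimum gives $c_1\geq c$. Near a maximum point the slopes are close, and $u_1-u$ solves a linear elliptic equation with bounded coefficients and no zeroth order term. By the strong maximum principle the set of maximum points is open, so $u_1-u$ is constant.

The operator $F'[u]$ has no zeroth order term either. The same argument shows that $F'[u]h=\gamma$ forces $\gamma=0$ and $h$ constant, hence $\Lambda$ is injective. It has index zero, since $F'[u]$ can be deformed to the Laplacian through elliptic operators. $\square$

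\medskip
By the implicit function theorem and elliptic regularity, solvability is thus an open condition in any smooth family of such equations. The normalized solution is smooth in $y$ and in the parameters.

The uniqueness argument also applies to a compact connected spacelike surface in a timelike level set which is not known to be a graph. Indeed, near the extrema of $t-u(y)$ on such a surface it is locally a graph, and only those points were used.

\subsection{The timelike level sets}

For $X>0$ we have $\theta_v=\sqrt{X}H$, where $H$ is the mean curvature of the surface within $\mathfrak{M}_\chi$, taken along its future unit normal $k^a$.

\medskip\noindent\textbf{Lemma 2.} \emph{A stationary timelike level set contains a spacelike graph with constant $\theta_v$ if and only if it is causally connected. The constant is zero.}

\smallskip\noindent\emph{Proof.} On a spacelike graph $f=-k_a(\partial_t)^a$ is nowhere zero, and it is positive at the maximum of $t$. Time translation preserves area, so $\oint Hf\,dA=0$. Hence, if either $H$ or $\theta_v$ is constant, it vanishes.

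Suppose that such a graph exists, and use its translates as the slices of constant $t$. Equation (\ref{exp}) gives $D_aN^a=0$. The timelike vector $\partial_t-N^a\partial_a$ then has an area preserving flow, and Appendix \ref{appA} gives causal connectedness.

Conversely, write the metric of $\mathfrak{M}_\chi$ in lapse and shift form and deform it in two stages. First increase the lapse by a constant factor until $\partial_t$ is timelike. Then scale the shift to zero. All metrics on this path are stationary and causally connected, because the light cones widen in the first stage and $\partial_t$ is timelike in the second. The last metric is static, and $u=0$ solves $H=0$ for it.

The set of metrics on the path which admit a graph with $H=0$ is open by Lemma 1. To see that it is closed, take a convergent sequence of such metrics and translate their graphs to meet $t=0$. By Lemma 4 of Appendix \ref{appB}, a subsequence converges to a spacelike sphere with $H=0$ and $f\geq0$. Since $\partial_t$ is Killing, $f$ obeys the Jacobi equation
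\begin{equation}
D^2f=\left(K^*_{ab}K^{*ab}+{}^{(3)}\!R_{ab}k^ak^b\right)f~,
\end{equation}
where $K^*_{ab}=D_ak_b$. As $f>0$ at the maximum of $t$, the strong maximum principle for nonnegative solutions gives $f>0$ everywhere. The projection of the limit to $S^2$ along $\partial_t$ is then a covering, hence a diffeomorphism, and the limit is a graph. Thus the whole path admits solutions. $\square$

\subsection{The horizon}

On $\mathfrak{M}_0$ every graph is admissible, has $W=b$, and has the same induced metric. Assumption (B) implies
\begin{equation}
\tilde{g}_{tt}=-\frac{2\kappa}{b}\chi~,\quad \tilde{g}_{ta}=\chi h_a~,\quad X=2\kappa b\chi \label{near}
\end{equation}
up to $O(\chi^2)$, with some one-form $h_a(y)$. The first relation is $\tilde{\nabla}_a\tilde{g}_{tt}=-2\kappa(\partial_t)_a$, and the last follows from the vanishing of the $(\chi,t)$ component of $\tilde{g}^{-1}\tilde{g}$.

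To first order in $\chi$, the area of a graph exceeds that of the coordinate sphere by
\begin{equation*}
\chi\oint\left(h^aD_au-\kappa b^{-1}|Du|^2\right)dA~.
\end{equation*}
The normal part of $\partial_t$ is $v^a/W$, so the variation of the area is $\oint W^{-1}\theta_v\,\delta u\,dA$. Hence $\theta_v$ vanishes identically at $\chi=0$. The operator $\theta_v/\chi$ is therefore smooth across the horizon, with
\begin{equation}
\left.\frac{\theta_v}{\chi}\right|_{\chi=0}=bD_a\left(\frac{2\kappa}{b}D^au-h^a\right). \label{hor1}
\end{equation}

The horizon is totally geodesic, and $\tilde{\nabla}_{\partial_a}\partial_t=\omega_a\partial_t$ on it for some $\omega_a(y)$ (see, e.g., Refs.~\cite{ABL,Mars}). Writing $\tilde{\nabla}_{\partial_a}\partial_b=\Gamma^c_{ab}\partial_c+S_{ab}\partial_t$ we obtain
\begin{align*}
\tilde{\nabla}_{e_a}e_b=\Gamma^c_{ab}e_c+\big(&D_aD_bu+\kappa D_auD_bu\\
&+2\omega_{(a}D_{b)}u+S_{ab}\big)\partial_t~,
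\end{align*}
and so
\begin{equation}
\theta_\ell|_{\chi=0}=\frac{1}{b}\left(D^2u+\kappa|Du|^2+2\omega^aD_au+S^a{}_a\right). \label{hor2}
\end{equation}

We interpolate between the two operators by
\begin{equation}
F_{\chi,s}=(1-s)\frac{\theta_v}{\chi}+s\theta_\ell~.
\end{equation}
By Eqs.~(\ref{principal}) and (\ref{near}), $F_{\chi,s}$ is elliptic for $(\chi,s)$ in a neighborhood of the rectangle $[0,\chi_+]\times[0,1]$.

\medskip\noindent\textbf{Lemma 3.} \emph{The equation $F_{0,s}[u]=c$ has a solution for every $s\in[0,1]$.}

\smallskip\noindent\emph{Proof.} For $s=0$ take $c=0$. Equation (\ref{hor1}) gives a linear equation in divergence form whose source integrates to zero, so it is solvable. By Lemma 1 the set of solvable $s$ is open and contains some $[0,s_0]$ with $s_0>0$.

For $s\in[s_0,1]$ we use the Bernstein method for viscous Hamilton-Jacobi equations \cite{LL}. Evaluating the equation at the extrema of $u$ gives $|c|\leq\max|S^a{}_a/b|$. After division by $2\kappa(1-s)+s/b$ it reads
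\begin{equation}
D^2u=-q|Du|^2+E^aD_au+E~. \label{HJ}
\end{equation}
Here $q\geq q_0>0$, and $q,E^a,E$ are bounded with all derivatives, uniformly in $s$. At a maximum of $z=|Du|^2$ we have $D^bu\,D_aD_bu=0$, so Eq.~(\ref{HJ}) gives $|D^au\,D_aD^2u|\leq C(1+z^{3/2})$ there. With $R$ the curvature scalar of the sphere, the Bochner formula yields
\begin{align}
0\geq\tfrac12D^2z&=|D_aD_bu|^2+D^au\,D_aD^2u+\tfrac12Rz \notag\\
&\geq\tfrac12(D^2u)^2-C(1+z^{3/2}) \notag\\
&\geq\tfrac14q_0^2z^2-C'(1+z^{3/2})~.
\end{align}
Thus $Du$ and $D^2u$ are uniformly bounded. The $L^p$ and Schauder estimates bound all derivatives of the normalized solution, so the set of solvable $s$ is also closed. $\square$

\subsection{Joining the horizon to the exterior}

Let $\mathcal{O}$ be the set of $(\chi,s)$ for which $F_{\chi,s}$ is elliptic and $F_{\chi,s}[u]=c$ has an admissible solution. It is open by Lemma 1. By Lemmas 2 and 3 it contains the two sides $s=0$ and $\chi=0$ of the rectangle $[0,\chi_+]\times[0,1]$. By compactness there is a $\lambda_0>0$ such that $\mathcal{O}$ contains all points of the rectangle with $s\chi\leq\lambda_0$.

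Let $\lambda$ obey Eq.~(\ref{lam}). Then $\chi+\lambda>0$ on $[0,\chi_+]$, and
\begin{equation}
\Theta=(\chi+\lambda)F_{\chi,s(\chi)}~,\qquad s(\chi)=\frac{\lambda}{\chi+\lambda}~.
\end{equation}
Since $\chi s(\chi)\leq\lambda\leq\lambda_0$, the curve $(\chi,s(\chi))$ lies in $\mathcal{O}$. It is smooth at $\chi=0$, so it stays in $\mathcal{O}$, with $\chi+\lambda>0$, down to some $\chi_-<0$.

We have obtained a smooth family $(\bar{u}_\chi,\bar{c}_\chi)$, $\chi\in[\chi_-,\chi_+]$, of admissible solutions of Eq.~(\ref{G2}). Their linearizations $\Lambda_\chi$ are invertible, with uniformly bounded inverses. In the case without horizon, Lemmas 1 and 2 give such a family directly.

\section{Gauge fixing at finite amplitude\label{exact}}

\subsection{Existence of the foliation}

For small $\varepsilon$ we may use $\Phi$ as the radial coordinate. This enforces Eq.~(\ref{G1}) and keeps the metric within $O(\varepsilon)$ of the background in $C^3$. For $\tau\in\mathbb{R}$ and $\chi\in[\chi_-,\chi_+]$ we look for a leaf $t=\tau+u(y)$ in $\mathfrak{M}_\chi$, that is, for a zero of
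\begin{equation}
G_{\tau\chi}(u,c)=\Theta[\tau+u]-c~,
\end{equation}
regarded as a map from $C_0^{2,\alpha}\times\mathbb{R}$ to $C^\alpha$. Its background version $\bar{G}_\chi$ does not depend on $\tau$.

Choose $\rho>0$, independent of $\chi$, such that on the closed ball of radius $\rho$ around $(\bar{u}_\chi,\bar{c}_\chi)$ the slopes stay in a compact admissible set and $\|1-\Lambda_\chi^{-1}\bar{G}'_\chi\|\leq1/4$. The coefficients of $\Theta$ contain one derivative of the metric. Differentiating with respect to $u$ or $\tau$ costs a second, and the H\"{o}lder norm at most a third. On this ball we therefore have
\begin{equation}
\|G_{\tau\chi}-\bar{G}_\chi\|+\|G'_{\tau\chi}-\bar{G}'_\chi\|+\|\partial_\tau G_{\tau\chi}\|\leq C\varepsilon~, \label{est}
\end{equation}
and $\partial_\chi G_{\tau\chi}$ is bounded, uniformly in $\tau$ and $\chi$.

For small $\varepsilon$ the map $x\mapsto x-\Lambda_\chi^{-1}G_{\tau\chi}(x)$ has Lipschitz constant at most $1/2$ and moves the center of the ball by $O(\varepsilon)$. Hence $G_{\tau\chi}$ has exactly one zero $(u_{\tau\chi},c_{\tau\chi})$ in the ball, at a distance $O(\varepsilon)<\rho/2$ from the center. The derivative $G'_{\tau\chi}$ is invertible there, so the zero is smooth in $(\tau,\chi,y)$.

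Differentiating $G_{\tau\chi}=0$ and using Eq.~(\ref{est}) gives $\partial_\tau u_{\tau\chi}=O(\varepsilon)$ and bounds $\partial_\chi u_{\tau\chi}$. For each $(\chi,y)$ the map $\tau\mapsto\tau+u_{\tau\chi}(y)$ is thus an increasing diffeomorphism of $\mathbb{R}$, and the graphs form a sphere foliation of $\mathcal{B}$. With $\tau$ as the time coordinate, $U$, $1/U$ and $V$ are bounded.

\subsection{Absence of Gribov copies}

We begin at $\chi_+$, where $\lambda=0$. We claim that for small $\varepsilon$ every spacelike sphere in $\mathfrak{M}_{\chi_+}$ with constant $\theta_v$ is one of the leaves just constructed.

Otherwise there are fields with $\varepsilon_j\to0$ and spheres $\Sigma_j$ with $\theta_v=c_j$ which are not leaves. The norm (\ref{norm}) is invariant under time translation, so we may assume that $\Sigma_j$ meets $t=0$. By Lemma 4 a subsequence converges in $C^3$ to a sphere with constant $\theta_v$ in the background. By Lemma 1 and the remark after it, this limit is a translate of the graph of $\bar{u}_{\chi_+}$. For large $j$, $\Sigma_j$ is therefore a graph $\tau_j+u_j$ with $(u_j,c_j)$ in the ball of radius $\rho$. It is then a leaf, a contradiction.

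Now take any sphere foliation of $\mathcal{B}$ with $\Theta$ constant on its leaves. Consider the set of points at which its leaf and its normal $\ell^a$ coincide with ours. This set contains $\mathfrak{M}_{\chi_+}$ and is closed by continuity. It is also open. Indeed, the leaves near a common leaf are close to it in $C^3$, so they are graphs in the ball of radius $\rho$, where the zero of $G_{\tau\chi}$ is unique. Since $\mathcal{B}$ is connected, the two foliations agree. This proves (i).

\subsection{The angular coordinates}

We use two classical facts. An oriented Riemannian sphere has an orientation preserving conformal diffeomorphism $Y$ onto the unit sphere, unique up to a M\"{o}bius transformation, and locally $Y$ can be chosen to depend smoothly on parameters \cite{ES}. A measure with smooth positive density on the unit sphere is brought to vanishing center of mass by a M\"{o}bius transformation, unique up to a rotation \cite{Hersch,DE}.

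Hence Eq.~(\ref{G3}) determines the angular coordinates of each leaf up to a rotation. The derivative of $\langle Y^i\rangle$ along the three M\"{o}bius boosts is, up to sign, the matrix
\begin{equation}
\langle\delta^{ij}-Y^iY^j\rangle~, \label{boost}
\end{equation}
which is positive definite. The allowed maps $Y$ therefore form a smooth principal $SO(3)$ bundle over the strip $\mathbb{R}\times[\chi_-,\chi_+]$. The strip is contractible, so there is a global smooth section. By (i), the only remaining freedom is to relabel the leaves by $T(t,\chi)$ and to rotate them by $R(t,\chi)$.

\subsection{The remaining monopole and dipole freedom}

Relabeling gives $U\to U\partial_tT$ and $V\to V\partial_tT-\partial_\chi T$. The scalar conditions in Eq.~(\ref{G4}) become
\begin{equation}
\partial_\chi T=\langle V\rangle\partial_tT-V_0~,\qquad
\partial_tT|_{\chi_+}=\langle U\rangle^{-1}~.
\end{equation}
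As $\langle V\rangle$ is bounded, every characteristic crosses the whole strip. The solution is global and unique up to a constant. It has $\partial_tT>0$ and range $\mathbb{R}$ for each $\chi$.

Under $R(t,\chi)$ the form $N^a_{\mathrm{rot}}dt+M^a_{\mathrm{rot}}d\chi$ transforms as an $SO(3)$ connection on the strip. Parallel transport, first along $\chi=\chi_+$ and then along the lines of constant $t$, enforces the other two conditions in Eq.~(\ref{G4}). It leaves one constant rotation. This proves (ii).

\section{The action and the Hamiltonian evolution\label{action}}

\subsection{Gauge fixing at the level of the action}

Let a configuration covered by the Theorem obey Eqs.~(\ref{G1})--(\ref{G3}), and let $(\delta\tilde{g}_{ab},\delta\Phi)$ be any linear perturbation of it. We add a Lie derivative along $\xi^\chi\partial_\chi+\xi^t\partial_t+\xi^a\partial_a$ in three steps.

First, $\xi^\chi=-\delta\Phi$ restores Eq.~(\ref{G1}).

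Second, $\xi^t$ leaves $\delta\Phi$ unchanged and adds $\mathcal{J}\xi^t$ to $\delta\Theta$, where $\mathcal{J}$ is the linearization of $\Theta$ for displacements of the leaf within $\mathfrak{M}_\chi$. We need
\begin{equation}
\mathcal{J}\xi^t-\delta c=-\delta\Theta \label{FP}
\end{equation}
with $\delta c$ constant on the leaf. Tangential displacements do not change a constant $\Theta$, so the left side describes the same linear map as $G'_{\tau\chi}$, without the normalization of $u$. It is therefore surjective, with a one-dimensional kernel. The kernel is spanned by the displacement to a neighboring leaf, $\xi^t=1$. Thus Eq.~(\ref{FP}) has exactly one solution with $\langle\xi^t\rangle=0$.

Third, $\xi^a$ changes neither $\delta\Phi$ nor $\delta\Theta$, and adds $2D_{(a}\xi_{b)}$ to $\delta g_{ab}$. A sphere has no transverse traceless tensors, so the tracefree part of $\delta g_{ab}$ can be removed. This fixes $\xi^a$ up to a conformal Killing vector. Its boost part is determined by $\delta\langle Y^i\rangle=0$, because the matrix (\ref{boost}) is invertible. Its rotation part is determined by requiring $\xi^a_{\mathrm{rot}}=0$.

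Each step takes place on a single leaf and depends smoothly on $(t,\chi)$. A variation with compact support in the interior of $\mathcal{B}$ is therefore the sum of a variation preserving the gauge and a Lie derivative along a compactly supported vector. The latter does not change a covariant action. Stationarity under the former hence implies all field equations. This proves (iii), by the reasoning of Ref.~\cite{MST}, and completes the proof of the Theorem. The conditions (\ref{G4}) involve integration and are to be imposed only after variation.

\subsection{The independent variables}

Condition (\ref{G2}) can be solved explicitly. Decompose the full shift as $N_a=D_aP+\epsilon^b{}_aD_bQ$, with $\epsilon_{ab}$ the area form. By Eq.~(\ref{exp}),
\begin{equation}
D^2P=2\partial_t\psi-\frac{c+\lambda(2\partial_\chi\psi-D_aM^a)}{U+\lambda V}~. \label{Poisson}
\end{equation}
The denominator is positive if $V\geq0$, which is arranged by subtracting a large multiple of $\chi$ from $t$. The right side must integrate to zero, which fixes $c$, and a Poisson equation then gives $D_aP$.

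There remain $U$, $V$, $X$, $\psi$, $Q$ and the two components of $M^a$, with $\psi$ subject to $\langle Y^i\rangle=0$. These seven functions are the nonlinear counterparts of the five even and two odd variables of Ref.~\cite{GKG}.

\subsection{Canonical form}

Where $\mathcal{S}_t$ is spacelike, Eq.~(\ref{dict}) gives
\begin{equation}
\Theta=\frac{K+\beta L^*}{M}+\lambda M\frac{K-L^*}{1+\beta}~,
\end{equation}
with $K=\theta_n$ and $L^*=\theta_m$. Consider general relativity with a minimally coupled canonical scalar. The momentum of $M$ is $p=-2\sqrt{g}K$, and $L^*$ contains only spatial derivatives \cite{GKG}. The scalar momentum is $\pi_\Phi=M\sqrt{g}\,n^a\tilde{\nabla}_a\Phi$, so Eq.~(\ref{G1}) implies $\beta=-\pi_\Phi/\sqrt{g}$. Equations (\ref{G1})--(\ref{G3}) are thus conditions on the canonical data.

On solutions, the Hamiltonian flow is the Lie derivative along $Nn^a+\mathcal{N}m^a+N^a$. It preserves the gauge precisely when this vector solves the homogeneous version of the three steps above. For solutions covered by the Theorem, the multipliers $N$, $\mathcal{N}$, $N^a$ are consequently determined on each sphere, up to a common factor and a rigid rotation.

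\section{Applications\label{applications}}

\subsection{Static, spherically symmetric black holes}

Take a static, spherical black hole with a nondegenerate horizon and a scalar with nonvanishing radial derivative, in ingoing coordinates. Assumptions (A) and (B) hold, and the round spheres solve Eq.~(\ref{G2}). Symmetry excludes lower order terms in $\mathcal{J}$, so Eq.~(\ref{principal}) gives $\mathcal{J}=\bar{U}^{-1}(\bar{X}+\lambda)\bar{D}^2$. With $r$ the area radius, Eq.~(\ref{FP}) is solved by
\begin{equation}
\xi^t_{lm}=\frac{r^2\bar{U}\,\delta\Theta_{lm}}{l(l+1)(\bar{X}+\lambda)}~,\qquad l\geq1~.
\end{equation}
Like Eq.~(\ref{old}) this is algebraic, but it is regular at the horizon. Where $\lambda=0$, the condition $P=0$ of Ref.~\cite{GKG} is replaced by $\bar{D}^2P=2\partial_t\delta\psi$ for $l\geq1$.

In this case the background solution is known for every $\lambda$, so $\lambda$ need not be small. Sections \ref{exact} and \ref{action} apply on any compact radial range covered by the ingoing coordinates on which $\bar{X}+\lambda>0$, with $\lambda(\chi_+)=0$. The gauge thus reaches arbitrarily deep into the regular part of the interior, as long as $d\bar{\Phi}\neq0$.

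\subsection{Kerr black holes}

The Theorem does not require $\Phi$ to be an independent field. For the Kerr metric with mass $m$ and $|a|<m$, the Weyl invariant
\begin{equation}
\mathcal{I}=\tfrac{1}{48}\left(\tilde{C}_{abcd}\tilde{C}^{abcd}-i\,\tilde{C}_{abcd}{}^*\tilde{C}^{abcd}\right)
\end{equation}
equals $m^2(r-ia\cos\theta)^{-6}$ for a suitable orientation. Using the invariant radius as in Ref.~\cite{ZBSL}, we define for nearby metrics
\begin{equation}
\Phi=m^{1/3}\,\mathrm{Re}\,\mathcal{I}^{-1/6}-r_+~. \label{inv}
\end{equation}
Here $r_+>|a|$ is the horizon radius. We work on a compact range of $r>|a|$ and take the unique continuous root whose argument stays in $(-\pi/4,\pi/4)$. On the background $\Phi=r-r_+$.

Let $t$ be the advanced time of the ingoing Kerr coordinates, whose coordinate spheres are spacelike. On each cylinder $r>r_+$ the vector $(r^2+a^2)\partial_t+a\partial_\varphi$ has squared norm
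\begin{equation*}
-(r^2-2mr+a^2)(r^2+a^2\cos^2\theta)<0~,
\end{equation*}
so (A) holds by Appendix \ref{appA}. After passing to the corotating azimuth, (B) holds with
\begin{equation*}
b=\frac{r_+^2+a^2}{r_+^2+a^2\cos^2\theta}~,\qquad \kappa=\frac{r_+-m}{r_+^2+a^2}~.
\end{equation*}

The Theorem therefore applies to every metric sufficiently close to Kerr in $C^6$, on any bounded part of the exterior together with a collar of the interior. This includes hairy black holes near Kerr and their perturbations, even if their physical scalar is not constant on the horizon. Where $\lambda=0$ the background leaves are the Boyer-Lindquist spheres, whose axial shift is divergence free.

With the choice (\ref{inv}), Eq.~(\ref{G1}) is a differential condition on the metric. Statement (iii) is unaffected, because the induced $\delta\Phi$ is local and transforms as a scalar perturbation. Table \ref{tab} compares the result with its closest predecessors.

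\begin{table*}[t]
\begin{center}
\begin{tabular}{l||l|l|l}
 & background & perturbation & time slicing fixed by \\ \hline\hline
Refs.~\cite{RW,GS,BMM} & spherical & order by order & algebraic equations, $l\geq2$ \\
Ref.~\cite{GKG} & static, spherical, exterior & linear & Eq.~(\ref{old}), $l\geq2$ \\
Ref.~\cite{HPST} & first order in the spin & linear & algebraic equations coupling $l$ to $l\pm1$ \\
this paper & any obeying (A) and (B), through the horizon & finite amplitude & Eq.~(\ref{G2}) and Eq.~(\ref{G4}), all multipoles
\end{tabular}
\end{center}
\caption{Gauges of Regge-Wheeler type and the present extension.}
\label{tab}
\end{table*}

\section{Concluding Remarks\label{concl}}

We have shown that an unambiguous radial unitary gauge requires neither spherical symmetry nor linearization, and that it need not stop at the horizon. The null normal $\ell^a$ keeps the slicing condition elliptic where the level sets become null. Stationarity of the background removes the zeroth order term from its linearization, so the maximum principle gives invertibility at any rotation rate. The gauge fixed components form a complete set of invariants, up to a four-parameter group.

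The result has definite limits. The radial range is compact, the constants $\lambda_0$ and $\varepsilon_0$ are not explicit, and extremal horizons are excluded. To cross the horizon, the chosen scalar must be constant on it in the background. The hypersurfaces $\mathcal{S}_t$ are not claimed to be spacelike everywhere. Finally, the construction is kinematical, and well-posedness of the gauge fixed field equations has to be studied in each theory.

Within these limits, the variables left by Eq.~(\ref{Poisson}) can be used to expand a scalar-tensor action to any order around a rotating black hole.

\appendix

\section{A criterion for causal connectedness\label{appA}}

Suppose that a stationary timelike level set has a time independent timelike vector field $\partial_t+Z^a\partial_a$, where the flow of $Z^a$ preserves a smooth area form on $S^2$. We show that it is causally connected.

Let $\sigma$ be the flow of $Z^a$ for unit time. By compactness there is a $d>0$ such that $(t+1,y')$ lies in the chronological future of $(t,y)$ whenever $y'$ is within distance $d$ of $\sigma(y)$. Let $A_j\subset S^2$ be the set reached from a given point after time $j$. Then $A_{j+1}$ contains the $d$-neighborhood of $\sigma(A_j)$.

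If this neighborhood is not the whole sphere, some point lies at distance exactly $d/2$ from $\sigma(A_j)$. The open disk of radius $d/2$ around it lies in $A_{j+1}$ and misses $\sigma(A_j)$. The area of $A_j$ thus grows by at least a fixed amount at each step, and $A_j=S^2$ after a bounded number of steps.

A timelike $\partial_t$ corresponds to $Z^a=0$. In the axisymmetric case, the values of $\omega$ for which $\partial_t+\omega\partial_\varphi$ is timelike form an open interval at each point. If it is never empty, a partition of unity gives a smooth axisymmetric choice of $\omega$, and $\omega\partial_\varphi$ preserves the round area.

\section{Compactness of spheres with prescribed mean curvature\label{appB}}

\noindent\textbf{Lemma 4.} \emph{Let $\check{g}$ be a stationary, causally connected Lorentzian metric on $\mathbb{R}\times S^2$ with spacelike slices of constant $t$, and let $w>0$ be time independent. Let $\check{g}_j\to\check{g}$ and $w_j\to w$ uniformly in $C^3$. Let $\Sigma_j$ be compact, connected, embedded surfaces which meet $t=0$, are spacelike for $\check{g}_j$ and have mean curvature $H=c_jw_j$, with constant $c_j$. Then a subsequence converges in $C^3$ to a spacelike sphere with $H=cw$.}

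\smallskip\noindent\emph{Proof.} We bound in turn $c_j$, the height and the slope. All constants are independent of $j$.

At the maximum and minimum of $t$ on $\Sigma_j$, comparison with the tangent slice bounds $H$ from above and from below, respectively. Hence $c_j$ is bounded.

The flow normal to the slices of $\check{g}$ is timelike for $\check{g}_j$ when $j$ is large. Projection along it maps $\Sigma_j$ to $S^2$ as a covering, so $\Sigma_j$ is a graph over this flow. It separates the cylinder, and future timelike curves cross it in one direction only. It is therefore achronal. By causal connectedness, for some $T$ all pairs of points on $t=0$ and $t=T$ are joined by a compact family of $\check{g}$-timelike curves. For large $j$ all time translates of these curves are $\check{g}_j$-timelike. It follows that $|t|\leq T$ on $\Sigma_j$.

For the slope we follow Refs.~\cite{Gerhardt,Bartnik}. Let $\eta^a$ and $\check{N}$ be the future unit normal and the lapse of the slices in $\check{g}_j$, and put $\nu=-k_a\eta^a\geq1$. The vector $k^a$ and the unit tangents of $\Sigma_j$ have components $O(\nu)$. The tangential part of $\eta^a$ has squared norm $\nu^2-1$. Thus
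\begin{equation}
|Dt|^2=\check{N}^{-2}(\nu^2-1)~,\qquad |D^2t|\leq C\nu^2~. \label{Dt}
\end{equation}
Differentiating $\nu$ gives $D_a\nu=-K^*_{ab}\eta^b+O(\nu^2)$ and
\begin{equation*}
D^2\nu=\nu|K^*|^2-\eta^bD^aK^*_{ab}+O(\nu^2|K^*|+\nu^3)~,
\end{equation*}
where $|K^*|^2=K^*_{ab}K^{*ab}$. By the Codazzi equation and $|DH|\leq C\nu$, the second term is $O(\nu^3)$.

Let $\mu$ be the larger modulus of the two principal curvatures. Then $|K^*|^2\geq\mu^2+(\mu-|H|)^2$ and $|D\ln\nu|\leq\mu+C\nu$. Hence
\begin{equation*}
\frac{D^2\nu}{\nu}\geq2\mu^2-C\mu\nu-C\nu^2\geq\frac32|D\ln\nu|^2-C'\nu^2~,
\end{equation*}
or
\begin{equation}
D^2\ln\nu\geq\tfrac12|D\ln\nu|^2-C'\nu^2~. \label{lnnu}
\end{equation}
For a constant $L>0$, consider a maximum of $\ln\nu+Lt$. There $D_a\ln\nu=-LD_at$, and Eqs.~(\ref{Dt}) and (\ref{lnnu}) give
\begin{equation*}
0\geq\tfrac12L^2\check{N}^{-2}(\nu^2-1)-C(1+L)\nu^2~.
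\end{equation*}
For a fixed large $L$ this forces $\nu\leq2$ at that point. Therefore $\nu\leq2e^{2LT}$ on all of $\Sigma_j$.

The graph functions now have bounded heights and slopes, and they solve uniformly elliptic equations with bounded coefficients and sources. In two dimensions this gives a uniform H\"{o}lder bound on their gradients (Ref.~\cite{GT}, Chap.~12). Two applications of the Schauder estimates bound them in $C^{3,\alpha'}$ for some $\alpha'>0$. A subsequence converges in $C^3$, together with $c_j$. The limit is spacelike because $\nu$ is bounded. $\square$

\end{document}
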